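\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Filling wedges by discs in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. Let $E$ be a generic submanifold of an almost complex manifold, minimal at a point $p$. We show that pseudoholomorphic discs attached to $E$ fill a wedge with edge $E$ at $p$ which is either open or Levi-flat. For a hypersurface in any dimension, we obtain a necessary and sufficient condition for the discs to fill a one-sided neighborhood of a given point.

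\section{Introduction}

Pseudoholomorphic discs with boundaries on a real submanifold $E$, called Bishop discs, have been a basic tool of symplectic geometry since Gromov \cite{Gr}. They are equally important in CR geometry. Tumanov \cite{Tu} proved that the Bishop discs of a generic submanifold $E\subset\C^n$ fill a wedge with edge $E$ at every point where $E$ is minimal. The corresponding extension theorem for CR functions on hypersurfaces is due to Tr\'epreau \cite{Tr}.

For almost complex structures this statement is false. Ivashkovich and Rosay \cite{IR} found a minimal hypersurface in complex dimension 3 whose Levi form vanishes identically. By a theorem of Kruzhilin and Sukhov \cite{KS}, small Bishop discs never leave such a hypersurface. Our aim is to show that Levi-flatness is the only new obstruction, in all dimensions and codimensions. All objects are $C^\infty$, and the terminology is recalled in Section 2.

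\begin{theorem}\label{main}
Let $E$ be a generic submanifold of an almost complex manifold $(M,J)$, minimal at $p\in E$, and let $U$ be a neighborhood of $p$ in $M$. Then there are a germ at $p$ of a smooth submanifold $\tilde E\supset E$ and a wedge $\W$ in $\tilde E$ with edge $E$ at $p$ such that
\begin{itemize}
\item[(i)] $\W$ is filled by Bishop discs of $E$ which lie in $U$ and are attached at $p$;
\item[(ii)] the Levi form of $\tilde E$ vanishes on $\W$.
\end{itemize}
\end{theorem}

If $\tilde E$ is open in $M$, then (ii) is void and we call the wedge \emph{full}. Otherwise $E$ lies in a submanifold of positive codimension whose Levi form vanishes to infinite order along $E$. For hypersurfaces we get a complete answer.

\begin{theorem}\label{hyp}
Let $E$ be a real hypersurface in $(M,J)$ and $p\in E$. The following are equivalent.
\begin{itemize}
\item[(i)] For every neighborhood $U$ of $p$, the Bishop discs of $E$ lying in $U$ fill a one-sided neighborhood of $p$.
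\item[(ii)] $E$ contains no germ of a $J$-complex hypersurface through $p$, and no neighborhood of $p$ in $E$ is Levi-flat.
\end{itemize}
In complex dimension $2$, they hold if and only if $E$ contains no germ of a $J$-complex curve through $p$.
\end{theorem}

The closest earlier results are due to Sukhov and Tumanov. In \cite{ST1} they proved the filling in complex dimension 2 when $E$ contains no $J$-holomorphic discs at all, and asked whether it suffices to exclude discs through $p$. In \cite{ST2} they proved it in any dimension, assuming that no $J$-complex hypersurface in $E$ passes through $p$ and that the set where the Levi form vanishes has empty interior. They asked for a weakening of the last assumption. Theorem \ref{hyp} answers both questions with the optimal condition. In particular, it allows Levi-flat open sets to accumulate at $p$.

In higher codimension, the earlier results that we know \cite{KS,ST2} detect only the first Levi form of $E$. Theorem \ref{main} makes no assumption on that form. It has the following consequences.

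\begin{theorem}\label{analytic}
Let $M$, $J$ and the generic submanifold $E$ be real analytic, and let $E$ be minimal at $p$. The Bishop discs lying in any given neighborhood of $p$ fill a full wedge at $p$ if and only if the germ of $E$ at $p$ is not contained in a Levi-flat submanifold of positive codimension.
\end{theorem}

\begin{corollary}\label{cor}
The wedge in Theorem \ref{main} is full in each of the following cases.
\begin{itemize}
\item[(a)] At all $q\in E$ near $p$, the Nijenhuis tensor of $J$ takes values in $H_qE$.
\item[(b)] There are points of $E$ arbitrarily close to $p$ at which the values of the vector-valued Levi form of $E$ span the normal space.
\end{itemize}
\end{corollary}

Case (a) includes integrable structures, so we recover the filling theorem of \cite{Tu}.

The paper is arranged as follows. Section 2 fixes notation. Section 3 contains the key estimate for the linearized Bishop equation. Its constant does not depend on the derivatives of the disc, so we can use all discs in a fixed ball, including branched covers of high degree. Accordingly, our discs are small in diameter, but they need not be embedded or small in $C^1$. Section 4 treats the obstructions to filling. In Section 5 we construct perturbations of covered discs. They replace the notion of defect, which breaks down for non-integrable structures \cite{ST1,ST2}. In Section 6 we apply them to a disc of maximal rank and prove the theorems.

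Several ingredients have classical models. Lemma \ref{bellman} combines P.~Stein's proof of the M.~Riesz theorem \cite{St} with a bounded subharmonic weight, a device familiar from the circle of ideas around Wolff's proof of the corona theorem (see \cite{Ga}). The substitution $\zeta\mapsto\zeta^N$ is standard in approximate Riemann--Hilbert problems; see \cite{Po} and, for almost complex structures, \cite{CST,BK}. Lemma \ref{double} is a linear instance of gluing. Evaluation maps on spaces of discs are used as in \cite{Tu,BRT,ST1}, and the idea of returning to the initial point comes from the proof of Sussmann's orbit theorem \cite{Su}.

\section{Preliminaries}

\subsection{Submanifolds and the Levi form}

Let $n=\dim_\C M$. We write $\D$ for the unit disc, $b\D$ for its boundary, and $\xi=\Re\zeta$. A \emph{Bishop disc} of $E$ is a $J$-holomorphic map $f:\D\to M$, continuous on $\overline\D$, with $f(b\D)\subset E$. It is \emph{attached at} $p$ if $f(1)=p$. A family of discs \emph{fills} a set if the images $f(\overline\D)$ cover it.

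For a submanifold $E$ put $H_qE=T_qE\cap JT_qE$. It is \emph{generic} if $T_qE+JT_qE=T_qM$ everywhere. It is \emph{minimal} at $p$ if there is no submanifold $S\subset E$ through $p$ with $\dim S<\dim E$ and $H_qE\subset T_qS$ for all $q\in S$. For a hypersurface, such an $S$ is the same thing as a $J$-complex hypersurface in $E$ through $p$.

Let $E\subset\tilde E$, and take coordinates $(x',Y)$ on $\tilde E$ centered at $p$ with $E=\{x'=0\}$, $x'\in\R^r$. A \emph{wedge in $\tilde E$ with edge $E$ at $p$} is the intersection of a neighborhood of $p$ with $\{x'\in\mathcal C\}$, where $\mathcal C\subset\R^r$ is a nonempty open cone. For $r=0$ it is a neighborhood of $p$ in $E$.

The Levi form of a real function $\rho$ is $L(\rho)(q)(v)=-d(J^*d\rho)(v,Jv)$. It equals $\Delta(\rho\circ f)(0)$ for any $J$-holomorphic disc with $f(0)=q$, $f_\xi(0)=v$; see \cite{IR}. The Levi form of a submanifold $\Sigma$ \emph{vanishes at} $q$ if $L(\rho)(q)=0$ on $H_q\Sigma$ for every $\rho$ vanishing on $\Sigma$. For generic $\Sigma$ this means that
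\begin{equation}\label{bracket}
[X,JX]_q\in H_q\Sigma\quad\text{for all sections $X$ of $H\Sigma$.}
\end{equation}
We call $\Sigma$ \emph{Levi-flat} if its Levi form vanishes at every point.

\subsection{Local coordinates}\label{coord}

Let $E$ be generic of codimension $d\ge1$. Choose coordinates $Z=(z,w)\in\C^d\times\C^{n-d}$, $z=x+iy$, such that $p=0$, $J(0)$ is the standard structure, and $E=\{x=0\}$. The common tangent space $\{x=0\}$ of $E$ is denoted by $TE$. A map $f$ is $J$-holomorphic if and only if
\begin{equation}\label{CR}
f_{\bar\zeta}=A(f)\overline{f_\zeta},
\end{equation}
where $A$ is a smooth complex matrix function with $A(0)=0$. After a dilation, the closed unit ball $\overline\B$ lies in $U$ and $\|A\|_{C^2(\overline\B)}\le\eps$. Here $\eps$ is a small number depending only on $n$.

For a vector $v$ at a point $Z$ put $\hat v=v-A(Z)\bar v$. Applying (\ref{CR}) to a 1-jet gives $\widehat{Jv}=i\hat v$. Differentiating (\ref{CR}) in $\zeta$ gives
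$f_{\zeta\bar\zeta}-A(f)\overline{f_{\zeta\bar\zeta}}=(A\circ f)_\zeta\overline{f_\zeta}$.
Therefore
\begin{equation}\label{Lap}
\Delta f=\Gamma(f)(f_\xi),
\end{equation}
where $\Gamma(Z)$ is a vector-valued quadratic form whose coefficients have $C^1$ norm at most $C\eps$. In particular,
\begin{equation}\label{Levi}
L(\rho)(v)=\rho''(v,v)+\rho''(Jv,Jv)+d\rho(\Gamma(v)).
\end{equation}

\section{Bishop discs and the linearized Bishop equation}

In Sections 3.1, 3.2 and 4 the constants $C$ depend only on $n$.

\subsection{A differential inequality}

Let $f:\D\to\B$ be $J$-holomorphic and let $\psi$ be a complex harmonic function on $\D$ with $|\psi|\le2$. Put
$$\beta=|f|^2+|\psi|^2,\qquad \omega=(|\nabla f|^2+|\nabla\psi|^2)^{1/2}.$$
Then $\beta\le5$ and $|\nabla\beta|\le5\omega$. By (\ref{Lap}), $\Delta\beta\ge\omega^2$. Let $c=10^{-3}$. For a $C^2$ map $u:\D\to\C^m$, $m\le n$, define
$$\Lambda=|\nabla u|+\omega|u|,\qquad F_0=(\tfrac14+c\beta)|u|^2,\qquad F_1=F_0+\Re\sum u_j^2 .$$
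We have
\begin{equation}\label{F}
\tfrac14|u|^2\le F_0\le\tfrac12|u|^2,\qquad F_1\le2|\Re u|^2-\tfrac12|u|^2 .
\end{equation}

\begin{lemma}\label{bellman}
Let $\sigma\ge0$ be a function on $\D$, and consider the inequalities
\begin{align}
|\Delta u|&\le C_1\,\omega\,(\eps\Lambda+\sigma),\label{h1}\\
|u_{\bar\zeta}|&\le C_1(\eps\Lambda+\sigma).\label{h2}
\end{align}
Suppose $\eps$ is small in terms of $C_1$. Then (\ref{h1}) implies $\Delta F_0\ge-C\sigma^2$, and (\ref{h1}), (\ref{h2}) together imply $\Delta F_1\ge-C\sigma^2$. Here $C$ depends only on $C_1$.
\end{lemma}

\begin{proof}
The product rule gives
$$\Delta F_0\ge\tfrac12|\nabla u|^2+c\,\omega^2|u|^2-20c\,\omega|u||\nabla u|-|u||\Delta u|.$$
Since $20c\,\omega|u||\nabla u|\le\frac c2\omega^2|u|^2+\frac15|\nabla u|^2$, we get $\Delta F_0\ge\frac c4\Lambda^2-|u||\Delta u|$. Moreover,
$$\Delta\sum u_j^2=\sum\big(8(u_j)_\zeta(u_j)_{\bar\zeta}+2u_j\Delta u_j\big).$$
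So under the respective hypotheses, $\Delta F_j\ge\frac c4\Lambda^2-C\Lambda(\eps\Lambda+\sigma)\ge-C\sigma^2$.
\end{proof}

We use the lemma only with $C_1$ depending on $n$ alone. This fixes $\eps$.

\subsection{Uniform estimates}

Let $f:\overline\D\to\B$ be smooth and $J$-holomorphic. The linearization of (\ref{CR}) at $f$ is the $\R$-linear operator
$$D_fu=u_{\bar\zeta}-A(f)\overline{u_\zeta}-(dA(f)u)\overline{f_\zeta}.$$
For $b\in b\D$ put
$$\|u\|_b^2=\int_{b\D}\frac{|u|^2}{|\zeta-b|^2}\,|d\zeta|,\qquad P_b(\zeta)=\frac{1-|\zeta|^2}{|\zeta-b|^2}.$$

\begin{proposition}\label{key}
The following hold for $u\in C^2(\overline\D)$, with $C$ independent of $f$.

(a) Let $u(b)=0$ and $D_fu=\varphi$. Suppose that $|\varphi|\le\sigma$ and $|\varphi_\zeta|\le\sigma|\nabla\psi|$, where $\sigma$ is bounded and measurable, $\psi$ is holomorphic near $\overline\D$, and $|\psi|\le2$ on $\D$. Then
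$$\|u\|_{L^2(\D)}^2+\|u\|_b^2\le C\|\Re u\|_b^2+C\iint_\D P_b\,\sigma^2 .$$

(b) If $D_fu=0$, $u(1)=0$ and $du(1)=0$, then
$$\int_{b\D}\frac{|u|^2}{|1-\zeta|^4}\,|d\zeta|\le C\int_{b\D}\frac{|\Re u|^2}{|1-\zeta|^4}\,|d\zeta| .$$
\end{proposition}

\begin{proof}
Differentiating $D_fu=\varphi$ in $\zeta$ gives
$$u_{\zeta\bar\zeta}-A(f)\overline{u_{\zeta\bar\zeta}}=(A\circ f)_\zeta\overline{u_\zeta}+(dA(f)u)_\zeta\overline{f_\zeta}+(dA(f)u)\overline{f_{\zeta\bar\zeta}}+\varphi_\zeta .$$
The second derivatives of $f$ enter only through $\Delta f$, which is controlled by (\ref{Lap}). Hence
\begin{equation}\label{ineq}
\begin{aligned}
|u_{\bar\zeta}|&\le C\eps(|\nabla u|+|\nabla f||u|)+|\varphi|,\\
|\Delta u|&\le C\eps|\nabla f|(|\nabla u|+|\nabla f||u|)+C|\varphi_\zeta|.
\end{aligned}
\end{equation}

(a) By (\ref{ineq}), Lemma \ref{bellman} applies. Use Green's formula for $F_1$ and $P_b$ on $\D\cap\{|\zeta-b|>\delta\}$. Since $F_1=O(|\zeta-b|^2)$ and $\nabla F_1=O(|\zeta-b|)$, the small arc contributes $O(\delta)$. Letting $\delta\to0$ and using (\ref{F}), we obtain
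\begin{equation}\label{green}
-C\iint_\D P_b\sigma^2\le2\int_{b\D}\frac{F_1}{|\zeta-b|^2}|d\zeta|\le4\|\Re u\|_b^2-\|u\|_b^2 .
\end{equation}
This bounds $\|u\|_b$. The bound in $L^2(\D)$ follows from $1-|\zeta|^2\le4P_b$ and the identity
$$4\iint_\D F_0=2\int_{b\D}F_0\,|d\zeta|-\iint_\D(1-|\zeta|^2)\Delta F_0 .$$

(b) Put $\tilde u=iu/(1-\zeta)$ and $\psi=\arg(1-\zeta)$, so that $\omega\ge|1-\zeta|^{-1}$. Then
$$\frac{|\nabla u|+|\nabla f||u|}{|1-\zeta|}\le C(|\nabla\tilde u|+\omega|\tilde u|),$$
$$\tilde u_{\bar\zeta}=\frac{iu_{\bar\zeta}}{1-\zeta},\qquad\Delta\tilde u=\frac{i\Delta u}{1-\zeta}+\frac{4iu_{\bar\zeta}}{(1-\zeta)^2}.$$
By (\ref{ineq}), $\tilde u$ satisfies (\ref{h1}) and (\ref{h2}) with $\sigma=0$. Also $\tilde u=O(|1-\zeta|)$, $\nabla\tilde u=O(1)$ and $\nabla\beta=O(|1-\zeta|^{-1})$. So the proof of (\ref{green}) applies and gives $\|\tilde u\|_1\le2\|\Re\tilde u\|_1$.

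For $\zeta=e^{i\theta}$ we have $i/(1-\zeta)=\frac i2-\frac12\cot\frac\theta2$. Hence $|\Re\tilde u|\le|\Re u|/|1-\zeta|+|u|$ on $b\D$. Finally, $\|u\|_1\le C\|\Re u\|_1$ by (a), and (b) follows.
\end{proof}

\subsection{Parametrization of discs}

For $k\ge1$ let $\X^k_b$ be the space of $u\in W^{k,4}(\D,\C^n)$ with $\Re u=0$ on $b\D$ and $u(b)=0$.

\begin{lemma}\label{iso}
The operator $D_f:\X^k_b\to W^{k-1,4}(\D,\C^n)$ is an isomorphism.
\end{lemma}

\begin{proof}
In terms of $\hat u$, the operator $D_f$ is $\partial_{\bar\zeta}$ plus an operator of order zero with smooth coefficients. The condition $\Re u=0$ becomes $\hat u\in i(I+A(f))\R^n$. This boundary condition is totally real and has Maslov index zero. By the Riemann--Roch theorem \cite[Theorem C.1.10]{MS}, the problem is Fredholm of index $n$, and its kernel consists of smooth maps. The $n$ further conditions $\Im u(b)=0$ reduce the index to zero. Injectivity follows from Proposition \ref{key}(a) with $\sigma=0$.
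\end{proof}

Let $\A$ be the set of smooth Bishop discs $f:\overline\D\to\B$ of $E$ with $f(1)=0$. For $f\in\A$ we consider the following spaces of smooth infinitesimal perturbations:
\begin{gather*}
\V(f)=\{v:D_fv=0,\ v(b\D)\subset TE\},\qquad \V_1(f)=\{v\in\V(f):v(1)=0\},\\
\K(f)=\{v\in\V(f):\Re v=0\text{ on }b\D\}.
\end{gather*}
For $\zeta\in\overline\D$ put $R_\zeta(f)=\{v(\zeta):v\in\V_1(f)\}$. Correcting constant maps by Lemma \ref{iso}, we see that evaluation at any $b\in b\D$ maps $\V(f)$ onto $TE$. It also maps $\K(f)$ isomorphically onto $i\R^n$.

By a \emph{family} in $\A$ we mean a smooth map $(t,\zeta)\mapsto f_t(\zeta)$ with $f_t\in\A$, where $t$ ranges over a neighborhood of $0$ in some $\R^j$, $j\ge0$. Its derivatives in $t$ belong to $\V_1(f_t)$.

\begin{lemma}\label{family}
Let $f_t$ be a family in $\A$.

(a) Given $v_1,\dots,v_m\in\V_1(f_0)$, there is a family $f_{t,s}$ in $\A$ with $f_{t,0}=f_t$ and $\partial_{s_i}f_{t,s}=v_i$ at $(t,s)=0$.

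(b) The function $\dim R_\zeta(f_t)$ is lower semicontinuous in $(t,\zeta)$.
\end{lemma}

\begin{proof}
(a) Look for a solution of (\ref{CR}) of the form $f_{t,s}=f_t+\sum s_iv_i+u_{t,s}$ with $u_{t,s}\in\X^3_1$. Lemma \ref{iso} and the implicit function theorem give a unique small solution. It satisfies $u_{t,0}=0$ and $\partial_su_{0,0}=0$. The graph of $f_{t,s}$ is attached to a smooth totally real submanifold of $\C\times\B$, so $f_{t,s}$ is smooth on $\overline\D$ \cite[Theorem B.4.1]{MS}. Applying the implicit function theorem at $f_{t,s}$ in each $\X_1^k$ gives smoothness in the parameters.

(b) By Lemma \ref{iso}, every $v\in\V_1(f_0)$ extends to a continuous family $v+u_t\in\V_1(f_t)$ with $u_t\in\X^3_1$.
\end{proof}

From now on, constants may depend on a fixed disc and on fixed perturbations of it. We shall use two identities. If $D_fv=D_fv_1=D_fv_2=0$, $\chi$ is a real function and $h$ is holomorphic, then
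\begin{equation}\label{product}
D_f(\chi v)=\chi_{\bar\zeta}\,\hat v,\qquad
D_f(\Re h\cdot v_1+\Im h\cdot v_2)=\tfrac12\overline{h'}\,(\hat v_1+i\hat v_2).
\end{equation}
The function $\hat v_1+i\hat v_2$ vanishes at every point where $v_2=Jv_1$.

\begin{lemma}\label{boundary}
Let $f\in\A$ and $a\in b\D\setminus\{1\}$. Then $R_a(f)\supset H_{f(a)}E$, and
$$\dim R_a(f)=\dim\{v(1):v\in\V(f),\ v(a)=0\}.$$
\end{lemma}

\begin{proof}
The image of the map $v\mapsto(v(1),v(a))$ on $\V(f)$ projects onto both factors of $TE\times TE$. So the kernels of the two projections have equal dimension, which is the second assertion.

Let $e\in H_{f(a)}E$. Choose $v_1,v_2\in\V(f)$ with $v_1(a)=e$ and $v_2(a)=Je$. Put
$$h(\zeta)=\frac{\delta}{1+\delta-\bar a\zeta}-\frac{\delta}{1+\delta-\bar a},\qquad V=\Re h\cdot v_1+\Im h\cdot v_2 .$$
Then $V(1)=0$, $V(b\D)\subset TE$, and $V(a)\to e$ as $\delta\to0$. By (\ref{product}),
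$$|D_fV|\le C\delta|\zeta-a|/(\delta^2+|\zeta-a|^2),$$
which tends to zero in $L^4$. The solution $u\in\X^1_1$ of $D_fu=D_fV$ is smooth and tends to zero uniformly. Since $V-u\in\V_1(f)$ and $R_a(f)$ is closed, $e\in R_a(f)$.
\end{proof}

\section{Obstructions to filling}

For hypersurfaces, the next statement is essentially the theorem of Kruzhilin and Sukhov \cite{KS} quoted in the introduction.

\begin{proposition}\label{flat}
Let $E$ be generic and Levi-flat near $p$. Then all Bishop discs of $E$ lying in a sufficiently small neighborhood of $p$ are contained in $E$.
\end{proposition}

\begin{proof}
We may assume that $E$ is Levi-flat in $\B$. Let $f$ be a Bishop disc in $\B$. Put $u=x\circ f$ and $\psi=0$. By (\ref{Lap}), $\Delta u=Q(f)(f_\xi)$, where $Q=x\circ\Gamma$.

Let $Z'=(iy,w)$ be the projection of $Z=f(\zeta)$ to $E$. The form $Q(Z')$ vanishes on $H_{Z'}E=\{v:x(v)=x(J(Z')v)=0\}$. The distance from $f_\xi$ to this space is at most $C(|\nabla u|+|u||\nabla f|)=C\Lambda$. Also $|Q(Z)-Q(Z')|\le C\eps|u|$. Hence $|\Delta u|\le C\eps\omega\Lambda$.

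By Lemma \ref{bellman}, $F_0$ is subharmonic. It is nonnegative and vanishes on $b\D$, so $u=0$.
\end{proof}

\begin{proposition}\label{nonminimal}
Suppose that a real hypersurface $E$ contains a $J$-complex hypersurface $S$ through $p$. Then the Bishop discs lying in a sufficiently small neighborhood of $p$ do not fill a one-sided neighborhood of $p$.
\end{proposition}

\begin{proof}
We can arrange in Section \ref{coord} that $S=\{z=0\}$. The first component of (\ref{CR}) for a disc $f=(z,w)$ is
$$z_{\bar\zeta}=A_{11}(f)\overline{z_\zeta}+A_{12}(f)\overline{w_\zeta}.$$
Since $S$ is $J$-complex, $A_{12}(0,w)=0$. Thus $A_{12}$ and its derivatives in $w,\bar w$ are bounded by $C\eps|z|$. The equation and its $\zeta$-derivative, together with (\ref{Lap}), show that $u=z$ satisfies (\ref{h1}) and (\ref{h2}) with $\psi=\sigma=0$. So $F_1$ is subharmonic.

If $f$ is a Bishop disc, then $F_1\le0$ on $b\D$ by (\ref{F}). Hence $\Re z^2\le F_1\le0$ on $\D$. The disc therefore misses all the points $(x,0)$ with $x\ne0$ real.
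\end{proof}

\section{Perturbations of covered discs}

Let $B$ be a nonconstant finite Blaschke product with $B(1)=1$. If $f\in\A$ and $v\in\V(f)$, then $f\circ B\in\A$ and $v\circ B\in\V(f\circ B)$. In particular,
\begin{equation}\label{cover}
R_\zeta(f\circ B)\supset R_{B(\zeta)}(f).
\end{equation}
We now construct further perturbations of $f\circ B$ for two kinds of $B$.

\subsection{Double covers}

For small $\eta>0$ put $\lambda=1-\eta^2$ and
$$B_\eta(\zeta)=\zeta\,\frac{\zeta+\lambda}{1+\lambda\zeta}.$$
Then $B_\eta(\pm1)=1$. As $\eta\to0$, $B_\eta$ tends to the identity with all derivatives on compact subsets of $\overline\D\setminus\{-1\}$.

\begin{lemma}\label{double}
Let $f\in\A$ and $v\in\V(f)$, and suppose that $v(-1)\in R_{-1}(f)$. Then there are $V_\eta\in\V(f\circ B_\eta)$ such that $V_\eta(-1)=0$ and $V_\eta\to v$ in $C^1$ near $1$.
\end{lemma}

\begin{proof}
Choose $v_0\in\V_1(f)$ with $v_0(-1)=v(-1)$. Put $\tau=1+\zeta$, so that $\Re\tau\ge0$. Let $\chi=\chi_0(|\tau|/\eta)$, where $\chi_0$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
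$$V=v_0\circ B_\eta+\chi\cdot(v-v_0)\circ B_\eta .$$
Then $V(-1)=0$ and $V(b\D)\subset TE$. By (\ref{product}),
$$\varphi:=D_{f\circ B_\eta}V=\chi_{\bar\zeta}\cdot(\hat v-\hat v_0)\circ B_\eta .$$
This function is supported in $\Omega=\overline\D\cap\{\eta\le|\tau|\le2\eta\}$. We have
$$1+B_\eta=\frac{\tau^2-2\eta^2\zeta}{\eta^2+\lambda\tau},$$
so $|1+B_\eta|\le C\eta$ and $|B_\eta'|\le C$ on $\Omega$. Since $v-v_0$ vanishes at $-1$, it follows that $|\varphi|\le C$ and $|\varphi_\zeta|\le C/\eta$.

Let $u\in\X^3_{-1}$ solve $D_{f\circ B_\eta}u=\varphi$. Apply Proposition \ref{key}(a) with $\psi=\eta/(\eta+\tau)$ and with $\sigma$ a constant multiple of the indicator function of $\Omega$. As $P_{-1}\le2/\eta$ on $\Omega$, we get $\|u\|^2_{L^2(\D)}\le C\eta$.

In a fixed neighborhood of $1$, the map $u$ solves a homogeneous elliptic boundary problem whose coefficients converge smoothly. By the local elliptic estimates, $u\to0$ in $C^1$ near $1$. Take $V_\eta=V-u$.
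\end{proof}

\subsection{Covers of high degree}

Let $f\in\A$. For even $N$ put $f^N(\zeta)=f(\zeta^N)$.

\begin{lemma}\label{high}
Let $v_1,v_2\in\V(f)$ satisfy $v_2(0)=Jv_1(0)$. Then $\V_1(f^N)$ contains an element
$$V_N(\zeta)=\Re(1-\zeta)\,v_1(\zeta^N)+\Im(1-\zeta)\,v_2(\zeta^N)-u_N(\zeta),$$
depending linearly on $(v_1,v_2)$, such that $u_N\in\X^3_1$ and
$$\|u_N\|^2_{L^2(\D)}+\|u_N\|_1^2\le C/N .$$
The constant is uniform for $v_1,v_2$ bounded in $C^1$. Moreover, $\partial_\xi V_N(0)\to-v_1(0)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By (\ref{product}), we must take for $u_N$ the solution of
$$D_{f^N}u_N=\varphi:=-\tfrac12(\hat v_1+i\hat v_2)(\zeta^N).$$
Since $\hat v_1+i\hat v_2$ vanishes at $0$, we have $|\varphi|\le C|\zeta|^N$ and $|\varphi_\zeta|\le CN|\zeta|^{N-1}$. Apply Proposition \ref{key}(a) with $\psi=\zeta^{N/2}$ and $\sigma=C|\zeta|^{N/2}$. The mean of $P_1$ over each circle centered at $0$ is $1$, so $\iint P_1\sigma^2\le C/N$. This proves the estimate.

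On $\{|\zeta|\le1/2\}$ we have $f^N\to f(0)$ and $\varphi\to0$ with all derivatives. Interior elliptic estimates give $du_N(0)\to0$, which implies the last assertion.
\end{proof}

The next proposition converts the freedom to move the center of a disc into the freedom to change its direction at the boundary.

\begin{proposition}\label{normal}
Let $k$ be the real codimension of $T=\{v(0):v\in\V(f)\}$ in $\C^n$. For large even $N$, the map
$$\V_1(f^N)\ni V\mapsto x(\partial_\xi V(1))\in\R^d$$
has rank at least $d-k$.
\end{proposition}

\begin{proof}
The space $\K'=\{v_2\in\K(f):Jv_2(0)\in T\}$ has dimension at least $n-k$. Choose $v_1\in\V(f)$, depending linearly on $v_2\in\K'$, with $v_1(0)=-Jv_2(0)$. Let $V_N$ be given by Lemma \ref{high}. For $\zeta=e^{i\theta}$,
\begin{gather}
V_N+u_N=(1-\cos\theta)\,v_1(\zeta^N)-\sin\theta\,v_2(\zeta^N),\label{b1}\\
\Re V_N=\tfrac12|1-\zeta|^2\,\Re v_1(\zeta^N).\label{b2}
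\end{gather}

We claim that $v_2\mapsto dV_N(1)$ is injective for large $N$. Let $v_2$ lie in the unit sphere of $\K'$ for a fixed norm. A nonzero element of $\K(f)$ has no zeros on $b\D$. By compactness and (\ref{b1}), there are $c_0,\theta_0>0$, independent of $v_2$ and $N$, such that $|V_N+u_N|\ge c_0\theta$ for $0<\theta<\theta_0$.

Suppose that $dV_N(1)=0$. By Proposition \ref{key}(b), (\ref{b2}) and Lemma \ref{high}, for every $\delta\in(0,\theta_0)$ we have
$$C\ge\int_\delta^{\theta_0}\frac{|V_N|^2}{\theta^4}\,d\theta\ge\frac{c_0^2}{2}\Big(\frac1\delta-\frac1{\theta_0}\Big)-\frac{C}{N\delta^2}.$$
This fails if $\delta$ is small and then $N$ is large. The claim follows.

Since $V_N(1)=0$ and $A(f^N(1))=0$, the linearized equation gives $\partial_\theta V_N(1)=i\partial_\xi V_N(1)$. By (\ref{b2}), the left side is purely imaginary. So $v_2\mapsto\partial_\xi V_N(1)$ is an injective map from $\K'$ to $\R^n$. Its composition with the projection to $\R^d$ has rank at least $(n-k)-(n-d)=d-k$.
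\end{proof}

\section{Filling by Bishop discs}

In Sections 6.1--6.3 we assume that $E$ is minimal at $p$. The automorphisms of $\D$ fixing $1$ act transitively on $\D$ and on $b\D\setminus\{1\}$. We use them freely to reparametrize discs.

\subsection{Discs returning to the initial point}

Let $\G$ be the set of $f\in\A$ such that $R_a(f)=TE$ for some $a\in b\D\setminus\{1\}$. By Lemma \ref{family}(b), membership in $\G$ is an open condition in families. By (\ref{cover}), it is preserved by composition with Blaschke products fixing $1$.

\begin{proposition}
The set $\G$ is not empty.
\end{proposition}

\begin{proof}
Let $m$ be the maximum of $\dim R_a(f)$ over $f\in\A$ and $a\in b\D\setminus\{1\}$. We may assume that it is attained with $a=-1$. By Lemma \ref{boundary}, there are $m$ elements of $\V(f)$ which vanish at $-1$ and are independent at $1$. By Lemma \ref{double}, the same is true for $g=f\circ B_\eta$ with small $\eta$. Lemma \ref{boundary} now gives $\dim R_{-1}(g)=m$. In addition, $g(-1)=p$.

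By Lemma \ref{family}, there is a family $g_t$, $t\in\R^m$, with $g_0=g$, such that $t\mapsto g_t(-1)$ parametrizes an $m$-dimensional submanifold $S\subset E$ through $p$. The tangent space of $S$ at $g_t(-1)$ lies in $R_{-1}(g_t)$, and the two are equal because $m$ is maximal. By Lemma \ref{boundary}, $T_qS\supset H_qE$ for all $q\in S$. Minimality of $E$ forces $m=\dim E$.
\end{proof}

\subsection{Discs of maximal rank}

Define
$$\ell=\max\{\dim R_\zeta(f):f\in\G,\ \zeta\in\D\},\qquad r=\ell-\dim E .$$
Letting $\zeta$ approach a point $a$ with $R_a(f)=TE$, we see that $0\le r\le d$.

\begin{proposition}\label{leviflat}
Let $f_t$, $t\in\R^\ell$, be a family in $\G$, and let $\zeta_t\in\D$ depend smoothly on $t$. If $t\mapsto f_t(\zeta_t)$ is an embedding, then its image $\Sigma$ is Levi-flat.
\end{proposition}

\begin{proof}
After reparametrizing the discs we have $\zeta_t=0$. It suffices to consider the point $q=f_0(0)$. Let $e\in H_q\Sigma$. Since $T_q\Sigma\subset R_0(f_0)$, there are $v_1,v_2\in\V_1(f_0)$ with $v_1(0)=e$ and $v_2(0)=Je$. Let $V_N$ be given by Lemma \ref{high}. For fixed $N$, Lemma \ref{family} provides a family $g_{t,s}$ in $\G$, $s\in\R$, with $g_{t,0}=f_t^N$ and $\partial_sg_{0,0}=V_N$.

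Consider the map $(t,s,\zeta)\mapsto g_{t,s}(\zeta)$. Its derivatives in $t$ and $s$ lie in $R_\zeta(g_{t,s})$. So do its derivatives in $\zeta$, as one sees by composing $g_{t,s}$ with automorphisms fixing $1$. Hence the map has rank at most $\ell$ everywhere. Its restriction to $s=0$, $\zeta=0$ parametrizes $\Sigma$. By the constant rank theorem, it takes a neighborhood of the origin into $\Sigma$.

Thus, if $\rho$ vanishes on $\Sigma$, then
$$L(\rho)(g_{0,s}(0))\big(\partial_\xi g_{0,s}(0)\big)=0$$
for small $s$. As $N\ge2$, we have $\partial_\xi g_{0,s}(0)=s\,\partial_\xi V_N(0)+O(s^2)$. Divide by $s^2$ and let $s\to0$. Then let $N\to\infty$. We obtain $L(\rho)(q)(e)=0$.
\end{proof}

\begin{proposition}\label{goodfamily}
There is a family $g_{q,s}$ in $\G$, with $q\in E$ near $p$ and $s\in\R^r$ near $0$, such that $g_{q,s}(-1)=q$ and the map
$$\nu(q,s)=x(\partial_\xi g_{q,s}(-1))$$
has rank $r$ with respect to $s$.
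\end{proposition}

\begin{proof}
Take $f\in\G$ with $\dim R_0(f)=\ell$. In Proposition \ref{normal} we then have $k\le2n-\ell$, so $d-k\ge r$. Thus for $F=f^N\in\G$ with large $N$, the map $v\mapsto x(\partial_\xi v(1))$ has rank at least $r$ on $\V_1(F)$. An automorphism fixing $1$ preserves this property, so we may assume that $R_{-1}(F)=TE$.

Evaluation at $1$ maps $\V(F)$ onto $TE$. Hence there are $v_1,\dots,v_\ell\in\V(F)$ such that the vectors $v_j(1)$ span $TE$ and the pairs $\big(v_j(1),x(\partial_\xi v_j(1))\big)$ are independent. Lemma \ref{double} applies to each $v_j$. For small $\eta$ it gives elements of $\V(F\circ B_\eta)$ which have the same two properties and vanish at $-1$.

Now replace $\zeta$ by $-\zeta$. The disc $g(\zeta)=F(B_\eta(-\zeta))$ belongs to $\G$ and satisfies $g(-1)=p$. It has $\ell$ perturbations in $\V_1(g)$ with the above two properties at $-1$. Integrate them to a family $g_t$ by Lemma \ref{family}. Then $t\mapsto g_t(-1)$ is a submersion to $E$, and $t\mapsto\big(g_t(-1),x(\partial_\xi g_t(-1))\big)$ is an immersion. A change of parameters completes the proof.
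\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Suppose first that $r=0$. As $\delta\to0^+$, the embeddings $q\mapsto g_q(-1+\delta)$ converge in $C^2$ to the inclusion of a neighborhood of $p$ in $E$. Their images are generic, and they are Levi-flat by Proposition \ref{leviflat}. So $E$ is Levi-flat near $p$. Since $g_q(-1)=q$, the theorem holds with $\tilde E=E$.

Let $r\ge1$. Moving the origin of $s$ slightly, we may assume that $\nu(0,0)\ne0$. Keep only $r-1$ of the parameters $s$, chosen so that $\nu$ and its derivatives in these parameters are independent at the origin. After applying a real matrix to $z$, these $r$ vectors are the first basis vectors of $\R^d$, with $\nu(0,0)$ the first of them. Write $x=(x',x'')\in\R^r\times\R^{d-r}$ and $Y=(y,w)$.

Consider the map $\Phi(\delta,s,q)=g_{q,s}(-1+\delta)$, $\delta\ge0$. Its $x$-component is $\delta$ times a smooth function that equals $\nu$ for $\delta=0$. Its $Y$-component is $q+O(\delta)$. Put $\mu_j=x_j/x_1$ for $2\le j\le r$. Then $(x_1,\mu,Y)$ are smooth functions of $(\delta,s,q)$ up to $\delta=0$, with invertible Jacobian matrix at the origin. So, for a small $c_1>0$, the image of $\Phi$ contains a graph
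$$x''=h(x',Y)=x_1\Theta(x_1,\mu,Y),\qquad 0<x_1<c_1,\quad|\mu|<c_1,\quad|Y|<c_1 .$$
Here $\Theta$ is smooth up to $x_1=0$, and $\Theta(0)=0$, $\partial_\mu\Theta(0)=0$. The graph is filled by discs from $\A$, and it is Levi-flat by Proposition \ref{leviflat}. If $r=d$, it contains a full wedge and we are done.

Let $r<d$. It remains to extend the graph smoothly across $E$. The derivatives $\nabla h$ and $\nabla\partial_Yh$ are smooth functions of $(x_1,\mu,Y)$ up to $x_1=0$, and $\nabla h$ vanishes at the origin of these variables. Put $\rho=x''-h$. For $e\in\R^r$ consider the linear system
$$d\rho(v)=d\rho(Jv)=0,\qquad x'(v)=e,\qquad x'(Jv)=0,\qquad w(v)=0 .$$
For $Z=0$ and $\nabla h=0$ it has exactly one solution $v$. So, for small $c_1$, it has a unique solution that is linear in $e$ and smooth in $(Z,\nabla h)$. Substitute this $v$ in the equation $L(\rho)(v)=0$, use (\ref{Levi}), and polarize in $e$. The result is a system
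\begin{equation}\label{PDE}
\frac{\partial^2h}{\partial x_i\partial x_j}=\mathcal F_{ij}(x',Y,h,\nabla h,\nabla\partial_Yh),\qquad1\le i,j\le r,
\end{equation}
where the $\mathcal F_{ij}$ are smooth, and affine in the last argument.

Taylor's formula for $\Theta$ in $x_1$ gives an asymptotic expansion $h\sim\sum_{m\ge1}h_m(x',Y)$, which may be differentiated termwise. Each $h_m$ is homogeneous of degree $m$ in $x'$ on the cone $\{x_1>0,\ |\mu|<c_1\}$. We claim that all $h_m$ are polynomials in $x'$.

The right side of (\ref{PDE}) is bounded, while $\partial^2_{x'}h_1$ is homogeneous of degree $-1$. Hence $\partial^2_{x'}h_1=0$ and $h_1$ is linear in $x'$. In particular, the terms of degree zero in the arguments of $\mathcal F_{ij}$ depend only on $Y$. Suppose that $m\ge2$ and $h_1,\dots,h_{m-1}$ are polynomials. The term of degree $m-2$ on the right side of (\ref{PDE}) involves only these functions, so by Taylor's formula it is a polynomial. Thus $\partial^2_{x'}h_m$ is a polynomial, and so is $h_m$. The claim follows.

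By Borel's lemma, there is a smooth function $h^*$ near the origin whose Taylor series in $x'$ is $\sum h_m$. In the cone, all derivatives of $h-h^*$ vanish to infinite order as $x'\to0$. Let $\chi(\mu)$ be a cutoff function supported in $\{|\mu|<c_1\}$ and equal to $1$ near $0$; for $r=1$ take $\chi=1$. Then
$$\tilde h=h^*+\chi(\mu)(h-h^*),$$
with the second term extended by zero outside the cone, is smooth near the origin. It vanishes for $x'=0$ and equals $h$ on a smaller cone. The manifold $\tilde E=\{x''=\tilde h\}$ and its part $\W$ over this smaller cone have the required properties. \qed

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem \ref{hyp}]
Propositions \ref{flat} and \ref{nonminimal} show that (i) implies (ii). Assume (ii). Then $E$ is minimal at $p$, and Theorem \ref{main} applies. The case $\tilde E=E$ would make $E$ Levi-flat near $p$. So the wedge is full, and it contains a one-sided neighborhood of $p$.

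In complex dimension 2, a Levi-flat hypersurface is foliated by $J$-complex curves, by (\ref{bracket}) and the Frobenius theorem. There the first condition in (ii) implies the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
A submanifold containing $E$ is generic near $p$. If it is Levi-flat, then by Proposition \ref{flat} it contains all Bishop discs of $E$ lying near $p$. If it also has positive codimension, these discs fill no full wedge.

Conversely, suppose that the discs in some neighborhood $U$ fill no full wedge at $p$. Carry out the proof of Theorem \ref{main} in real analytic coordinates. Then $r<d$. If $r=0$, then $E$ itself is Levi-flat near $p$, so assume that $r\ge1$.

The operator in (\ref{CR}) is now real analytic on $W^{3,4}$. By the analytic implicit function theorem, the family in Proposition \ref{goodfamily} can be taken analytic in its parameters, with values in $W^{3,4}$. Hence $\nu$ is analytic, and so are $\Theta(0,\mu,Y)$ and $h_1$. The functions $\mathcal F_{ij}$ are analytic as well.

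Let $\mathbf u$ be the Taylor series of $(\tilde h,\nabla\tilde h)$ at the origin. By (\ref{PDE}) it satisfies a system
$$\partial_{x_i}\mathbf u=G_i(x',Y,\mathbf u,\partial_Y\mathbf u),\qquad1\le i\le r,$$
with analytic $G_i$. The series $\mathbf u(0,Y)$ converges, because it is determined by $h_1$. Therefore $\mathbf v(t,x',Y)=\mathbf u(tx',Y)$ is the unique formal solution of the analytic Cauchy problem
$$\partial_t\mathbf v=\sum_i x_iG_i(tx',Y,\mathbf v,\partial_Y\mathbf v),\qquad\mathbf v|_{t=0}=\mathbf u(0,Y).$$
It converges by the Cauchy--Kovalevskaya theorem. So the Taylor series of $\tilde h$ converges. The graph of its sum is an analytic submanifold of codimension $d-r>0$ containing $E$. The Levi form of this graph vanishes to infinite order at $p$, and hence identically near $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\tilde E$ has codimension $k>0$. By continuity, its Levi form vanishes at all $q\in E$ near $p$. Any defining function $\rho$ of $\tilde E$ vanishes on $E$ and has $L(\rho)(q)=0$ on $H_qE\subset H_q\tilde E$. This contradicts (b).

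Assume (a). Let $X_1,X_2$ be sections of $H\tilde E$. Polarizing (\ref{bracket}), we find that at such a point $q$, modulo $H_q\tilde E$,
$$[JX_1,X_2]\equiv[X_1,JX_2],\qquad[JX_1,JX_2]\equiv-[X_1,X_2].$$
So the Nijenhuis tensor satisfies
\begin{align*}
N_J(X_1,X_2)&=[JX_1,JX_2]-[X_1,X_2]-J[JX_1,X_2]-J[X_1,JX_2]\\
&\equiv-2[X_1,X_2]-2J[X_1,JX_2].
\end{align*}
By (a), $J[X_1,JX_2]_q$ is tangent to $\tilde E$, that is, $[X_1,JX_2]_q\in H_q\tilde E$. Since $X_2$ is arbitrary, all brackets of sections of $H\tilde E$ lie in $H\tilde E$ at the points of $E$ near $p$.

As $E$ is generic, $T_qE+H_q\tilde E=T_q\tilde E$. Hence the spaces $T_qE\cap H_q\tilde E$ form an involutive distribution of corank $k$ on $E$, which contains $HE$. Its leaf through $p$ contradicts the minimality of $E$.
\end{proof}

\end{document}
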